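\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SSS}{\mathcal S^A}
\newcommand{\RR}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\BB}{\mathcal B}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\SL}{\mathrm{SL}_2}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{Quantum traces for closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

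\maketitle

\begin{abstract}
The quantum trace of Bonahon and Wong embeds the skein algebra of a punctured surface in a quantum torus. We determine when the puncture can be dispensed with. In genus $2$, an embedding exists for every value of the parameter. In genus at least $3$, the skein algebra of a closed surface embeds in no quantum torus, of any rank, as long as the parameter is not a root of unity of even order. In the classical case, this says that no algebraic torus dominates the $\SL(\C)$--character variety of such a surface.
\end{abstract}

Let $S$ be a connected oriented surface of finite type, without boundary and with negative Euler characteristic. Its Kauffman bracket skein algebra $\SSS(S)$ deforms the algebra of regular functions on the character variety
$$
\RR=\Hom\bigl(\pi_1(S),\SL(\C)\bigr)/\!\!/\SL(\C).
$$
When $S$ has at least one puncture and $A=\omega^{-2}$, Bonahon and Wong \cite{BW1} constructed an injective homomorphism, the \emph{quantum trace}, from $\SSS(S)$ to the Chekhov-Fock algebra of an ideal triangulation. The target is a \emph{quantum torus with parameter $\omega$}. By this we mean an algebra over $\C$ defined by finitely many invertible generators $Z_i$ and by relations $Z_iZ_j=\omega^{\sigma_{ij}}Z_jZ_i$, for an antisymmetric integer matrix $(\sigma_{ij})$.

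The construction has since been extended in many directions, for instance to $\mathrm{SL}_n$ by L\^e and Yu \cite{LY}, but it has always needed punctures or boundary points. For closed surfaces, two substitutes are available. Detcherry and Santharoubane \cite{DS} embed $\SSS(S)$ in a \emph{localized} quantum torus. Bloomquist, Karuo and L\^e \cite{BKL} embed a \emph{degeneration} of $\SSS(S)$ in a quantum torus, and they point out that no embedding of $\SSS(S)$ itself was known beyond the genus $1$ case of Frohman and Gelca \cite{FG}. Soon afterwards, an embedding in genus $2$ for a generic parameter came out of the work of Arthamonov, Chekhov, Di Francesco, Kedem, Schrader, Shapiro and Shapiro \cite{ACD}, which builds on \cite{AS, CS, ChS}.

One would like to remove the puncture hypothesis altogether. We show that this is impossible, and find the exact range of surfaces for which an embedding exists.

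\begin{thm}
\label{thm:Main}
Suppose that $\omega\in\C^*$ is not a root of unity of even order, and let $A=\omega^{-2}$. The skein algebra $\SSS(S)$ embeds in some quantum torus with parameter $\omega$ if and only if $S$ has a puncture or is closed of genus $2$.
\end{thm}

Nothing is assumed about the rank of the quantum torus, and the embedding is not required to be birational, natural, or continuous in $\omega$. In particular, the skein algebra of a closed surface of genus at least $3$ is not contained in any quantum cluster algebra with parameter $\omega$. The theorem includes the value $\omega=1$, and we will deduce the other values from this one. It can be restated as follows.

\begin{thm}
\label{thm:Classical}
If $S$ is closed of genus at least $3$, there is no dominant morphism from an algebraic torus $(\C^*)^n$ to the character variety $\RR$, for any $n$.
\end{thm}

Thus, although $\RR$ carries log-canonical coordinates, the trace functions cannot be parametrized by Laurent polynomials. On the positive side, the restriction on $\omega$ is unnecessary.

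\begin{thm}
\label{thm:GenusTwo}
If $S$ is closed of genus $2$ then, for every $A\in\C^*$, the skein algebra $\SSS(S)$ embeds in a quantum torus of rank $6$ with parameter $A^2$.
\end{thm}

For generic $A$, Theorem~\ref{thm:GenusTwo} is due to the authors of \cite{ACD, CS}. We only add the integrality argument that allows every specialization. For closed surfaces of genus at least $3$, our proof does not cover the roots of unity $\omega$ of even order, and we leave these values open.

The dichotomy between genus $2$ and higher genus echoes an observation in physics, by Cecotti and Vafa \cite{CV}: the gauge theories associated to closed surfaces of genus at least $3$ are not described by quivers.

\medskip
The proof of Theorem~\ref{thm:Classical} has three steps. First, the degrees of Laurent polynomials identify the space of measured laminations with a vector space. Second, a torus that dominates $\RR$ must miss a divisor, and this forces certain leading coefficients to have a common factor. Third, the trace identities of the one-holed torus and of the four-holed sphere are Pell equations, and these restrict the possible factors so much that no common factor can exist.

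The first step rests on Luo's characterization of measured laminations \cite{Luo}, and follows the valuative point of view of March\'e and Simon \cite{MS1, MS2}. The second is modelled on the description of cluster varieties as blow-ups of toric varieties by Gross, Hacking and Keel \cite{GHK}. The passage from quantum to classical through finite fields is borrowed from work on the Dixmier conjecture \cite{Tsu, BK}.

\section{Skeins, traces and laminations}

\subsection{The skein algebra and the character variety}
From now on $S$ is closed of genus $g\geq2$, and $N=6g-6$. A \emph{curve} is an isotopy class of essential simple closed curves. A \emph{curve system} is a possibly empty set of distinct and pairwise disjoint curves. A \emph{multicurve} is a curve system with positive integer multiplicities.

Over $\Z[A^{\pm1}]$, the skein algebra is a free module with basis the multicurves, and it is generated as an algebra by finitely many curves \cite{PS2, Bul2}. For $A=\pm1$, it is isomorphic to $\C[\RR]$ by an isomorphism that sends each curve to its trace function, up to sign \cite{Bul1, PS1, Barr, CM}. We use the same letter for a curve, its skein and its trace function.

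The variety $\RR$ is irreducible of dimension $N$. Its smooth locus carries Goldman's symplectic form $\Omega$, whose Poisson bracket preserves $\C[\RR]$ \cite{Gol1}. The pull-back of $\Omega$ to any resolution of singularities is regular \cite[Theorem~1.1]{BS}.

\subsection{Dual curves}
Let $\PP$ be a pants decomposition and let $\alpha\in\PP$. Cutting $S$ along the other curves of $\PP$ leaves a piece $S_\alpha$ that contains $\alpha$. It is either a one-holed torus with boundary $d$, or a four-holed sphere with boundary $a$, $b$, $c$, $d$. In the second case we assume that $\alpha$ separates $a$, $b$ from $c$, $d$. Set $k=1$ in the first case and $k=2$ in the second. A curve of $S_\alpha$ is \emph{dual} to $\alpha$ if it meets $\alpha$ in $k$ points. The dual curves form a sequence $(y_j)_{j\in\Z}$.

We recall the relations of \cite{BP}. Let $x_1$, $x_2$, $x_3$ be pairwise dual in $S_\alpha$, and let $x_3'$ be the other curve dual to both $x_1$ and $x_2$. In the torus,
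\begin{equation}
\label{eq:CubicTorus}
x_1x_2x_3\doteq x_1^2+x_2^2+x_3^2+d,\qquad x_3x_3'\doteq x_1^2+x_2^2+d.
\end{equation}
In the sphere,
\begin{equation}
\label{eq:CubicSphere}
x_1x_2x_3\doteq s_0+\sum_{i\leq3}(x_i^2+s_ix_i),\qquad x_3x_3'\doteq s_0+\sum_{i\leq2}(x_i^2+s_ix_i).
\end{equation}
Here $s_0=abcd+a^2+b^2+c^2+d^2$, and $s_i$ is the one among $ab+cd$, $ac+bd$, $ad+bc$ that records how $x_i$ separates the boundary. The symbol $\doteq$ means that equality holds for a suitable order of the factors on the left, after multiplying each term $d$, $s_0$, $x_i^2$, $s_ix_i$ by some $\pm A^j$ and adding a scalar. The trace functions satisfy identities of the same form.

Let $x=\alpha$, $y=y_j$ and $B=A^{2k}$. The product $xy$ is equal to $A^ky_{j+1}+A^{-k}y_{j-1}$ plus a polynomial in the boundary curves, and $yx$ is obtained by inverting $A$. It follows that
\begin{equation}
\label{eq:QuantumOsc}
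x^2y+yx^2-(B+B^{-1})xyx+(B-B^{-1})^2y=r.
\end{equation}
The right-hand side $r$ is $0$ in the torus. In the sphere, it is a polynomial in $x$, $a$, $b$, $c$, $d$, of degree at most $1$ in $x$, which depends only on the parity of $j$. The semiclassical limit of (\ref{eq:QuantumOsc}) is
\begin{equation}
\label{eq:PoissonOsc}
\{x,\{x,y\}\}=\kappa(x^2-4)y+r,
\end{equation}
with $\kappa$ a non-zero constant and $r$ of the same form.

Set $y^\#=xy-yx$ in the skein algebra, and $y^\#=\{x,y\}$ in $\C[\RR]$. This is a non-zero multiple of $y_{j+1}-y_{j-1}$, provided that $B\neq1$ in the first case. It commutes with the other curves of $\PP$, and it satisfies (\ref{eq:QuantumOsc}) or (\ref{eq:PoissonOsc}) with $r=0$.

\subsection{Measured laminations}
\label{sect:Laminations}
We use the following standard facts about the space $\ML$ of measured laminations and the intersection number $i$; see \cite{FLP}. The space $\ML$ is homeomorphic to $\R^N$, and the intersection numbers with a suitable finite set $\Gamma$ of curves embed it in $\R^\Gamma$. Weighted curves are dense. So are the \emph{uniquely ergodic} laminations, by which we mean those $\lambda$ such that $i(\lambda,\lambda')=0$ implies $\lambda'\in\R_{\geq0}\lambda$. A lamination with integer intersection numbers is a weighted curve system.

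A lamination that does not cross a curve system $\nu$ is determined by its weights on $\nu$ and by its intersection numbers with the curves that do not cross $\nu$. The laminations that do not cross a curve $\alpha$ form a space homeomorphic to $\R^{N-2}\times[0,\infty)$, where the last coordinate is the weight of $\alpha$.

We also need two deeper results.

\begin{thm}[Luo {\cite[Theorems 1 and 2(c)]{Luo}}]
\label{thm:Luo}
A non-negative function on the set of curves is of the form $i(\lambda,\cdot)$ with $\lambda\in\ML$ if and only if, in every incompressible one-holed torus and four-holed sphere, it satisfies the equations obtained from {\upshape(\ref{eq:CubicTorus})} and {\upshape(\ref{eq:CubicSphere})} by replacing sums with maxima and products with sums. \qed
\end{thm}

\begin{thm}[March\'e-Simon \cite{MS1, MS2}]
\label{thm:Strict}
For almost every $\lambda\in\ML$, distinct multicurves have distinct intersection numbers with $\lambda$. \qed
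\end{thm}

\subsection{Pell equations and twist parameters}
\label{sect:Pell}
Consider the trace functions $x=\alpha$, $y=y_j$ and $y'=y_{j+1}$. The classical Fricke relations \cite{Gol2} can be rewritten by completing the square. In the torus, $P=2y'-xy$ and $Q=y$ satisfy
\begin{equation}
\label{eq:PellTorus}
P^2-(x^2-4)Q^2=4(d+2-x^2).
\end{equation}
In the sphere, label the boundary so that $y$ separates $a$, $d$ from $b$, $c$. Set
$$
P=(x^2-4)y+2(ad+bc)-x(ac+bd),\qquad Q=2y'+xy-(ac+bd),
$$
and $\Delta_{ab}=x^2+a^2+b^2-xab-4$. Then
\begin{equation}
\label{eq:PellSphere}
P^2-(x^2-4)Q^2=4\Delta_{ab}\Delta_{cd}.
\end{equation}
If $a$ and $b$ are the same curve of $S$, then $P=(x-2)P_1$ with $P_1=(x+2)y-a(c+d)$, and (\ref{eq:PellSphere}) gives
\begin{equation}
\label{eq:PellHandle}
\bigl((x+2)Q\bigr)^2-(x^2-4)P_1^2=4(x+2)(a^2-x-2)\Delta_{cd}.
\end{equation}

Write $x=\Lambda+\Lambda^{-1}$, $a=\Lambda_a+\Lambda_a^{-1}$, and so on. Up to monomial factors, $\Delta_{ab}$ is the product of the four terms $\Lambda\Lambda_a^{\pm1}\Lambda_b^{\pm1}-1$, and $d+2-x^2$ is the product of the two terms $\Lambda^2\Lambda_d^{\pm1}-1$. Define
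$$
y_\pm=\frac12\Bigl(Q\pm\frac P{\Lambda-\Lambda^{-1}}\Bigr)\quad\text{in the torus},\qquad
y_\pm=\frac{P\pm(\Lambda-\Lambda^{-1})Q}{2(x^2-4)}\quad\text{in the sphere}.
$$
Then $(x^2-4)(y-y_+-y_-)$ is a polynomial in $x$ and the boundary traces, and
\begin{equation}
\label{eq:Product}
y_+y_-=\frac{x^2-2-d}{x^2-4}\qquad\text{or}\qquad y_+y_-=\frac{\Delta_{ab}\Delta_{cd}}{(x^2-4)^2},
\end{equation}
respectively. Let $G_\alpha=y_+/y_-$.

On the Teichm\"uller space, $\log|\Lambda|$ is $\pm\frac12$ times the length of $\alpha$. Similarly, $\log|G_\alpha|$ is $\pm k$ times the Fenchel-Nielsen twist, measured from a suitable origin \cite{Okai}. After rescaling $\Omega$, Wolpert's formula \cite{Wol} therefore reads
\begin{equation}
\label{eq:Wolpert}
\Omega=\sum_{\alpha\in\PP}t_\alpha\,d\log\Lambda_\alpha\wedge d\log G_\alpha,\qquad t_\alpha\in\Q^*.
\end{equation}
Inverting $\Lambda_\alpha$ inverts $G_\alpha$, and the Teichm\"uller space is Zariski dense. So (\ref{eq:Wolpert}) holds in every extension of $\C(\RR)$ that contains the $\Lambda_\alpha$. In particular, the $G_\alpha$ Poisson commute.

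\section{Degrees and measured laminations}

Let $\T$ be a quantum torus. Its monomials $Z^m$ are indexed by a lattice $M$, which carries an antisymmetric pairing $\langle\ ,\ \rangle$ such that $Z^mZ^{m'}=\omega^{\langle m,m'\rangle}Z^{m'}Z^m$. Let $V=\Hom(M,\R)$.

For $w\in V$ and a non-zero $f\in\T$, the \emph{degree} $\deg_wf$ is the maximum of $w$ on the exponents of $f$. It is a convex piecewise linear function of $w$. The \emph{initial form} $\ini_wf$ is the sum of the terms that realize this maximum. We say that $w$ is \emph{generic} if it is injective on $M$. In that case $\ini_wf$ has a single exponent, denoted by $\lead f$.

We treat two situations at once.
\begin{itemize}
\item[(Q)] The parameter $\omega\neq1$ has odd order $p$, or it has infinite order and we set $p=0$. We are given an injective homomorphism $\SSS(S)\to\T$.
\item[(C)] The algebra $\T=\C[M]$ is commutative, with the Poisson bracket $\{Z^m,Z^{m'}\}=\langle m,m'\rangle Z^{m+m'}$ for a rational antisymmetric pairing. We set $p=0$. We are given an injective Poisson homomorphism $\C[\RR]\to\T$.
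\end{itemize}
We identify each element with its image in $\T$. Two exponents \emph{commute} if their pairing is $0$ modulo $p$. If two elements commute, or Poisson commute in Case~(C), then so do their leading exponents.

\begin{lem}
\label{lem:Independent}
Let $w$ be generic, and let $\PP$ be a pants decomposition with a dual curve $y_\alpha$ for each $\alpha\in\PP$.
\begin{enumerate}
\item Every curve has positive degree.
\item The $N$ exponents $\lead\alpha$ and $\lead y_\alpha^\#$ are linearly independent. In Case~{\upshape(Q)}, their Gram determinant is congruent to a power of $2$ modulo $p$.
\item The same holds with $y_\alpha$ in place of $y_\alpha^\#$, provided that $y_\alpha$ has large enough degree whenever $S_\alpha$ is a sphere. If $S_\alpha$ is a torus, $\lead\alpha$ and $\lead y_\alpha$ never commute.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x=\alpha$ and $y=y_\alpha$. Suppose that $\deg x\leq0$. Then $x=x_0+x'$, where $x_0$ is a scalar and $x'\neq0$ has negative degree.

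In Case~(Q), note that $B\neq\pm1$, and apply (\ref{eq:QuantumOsc}) to $y^\#$. The terms of highest degree give $(2-B-B^{-1})x_0^2+(B-B^{-1})^2=0$, so that $x_0\neq0$. The next terms show that the leading monomials of $x'$ and $y^\#$ anticommute. This is impossible, since $-1$ is not a power of $\omega$. In Case~(C), apply (\ref{eq:PoissonOsc}) to $y^\#$. The left-hand side has degree at most $2\deg x'+\deg y^\#$ and the right-hand side has degree at least $\deg x'+\deg y^\#$, which is again impossible. This proves (1).

Now compare the terms of degree $2\deg x+\deg y^\#$, and let $t=\langle\lead x,\lead y^\#\rangle$. In Case~(Q) we find $\omega^t=B^{\pm1}$, namely $t\equiv\pm4k$ modulo $p$. In Case~(C) we find $t^2=\kappa\neq0$. Modulo $p$, the Gram matrix is consequently of the form $\left(\begin{smallmatrix}0&D\\-D&*\end{smallmatrix}\right)$, where $D$ is diagonal with these numbers $t$ as entries. This proves (2). The same computation applies to $y$ when $r=0$ or $\deg r<2\deg x+\deg y$, which gives (3).
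\end{proof}

\begin{lem}
\label{lem:Tropical}
There is a continuous map $F\colon V\to\ML$ such that $\deg_w\alpha=i(F(w),\alpha)$ for every curve $\alpha$.
\end{lem}

\begin{proof}
The equations of Theorem~\ref{thm:Luo} are closed conditions, so it suffices to check them for generic $w$. For this, we show that no cancellation occurs between the leading terms on the right-hand sides of (\ref{eq:CubicTorus}) and (\ref{eq:CubicSphere}). The additive scalars are irrelevant, since all curves have positive degree.

In the torus, the exponents $2\lead x_i$ are pairwise non-commuting, while $\lead d$ commutes with all of them. They are therefore distinct.

In the sphere, the terms that involve only $x_i$ and the boundary are monomials in the curves of one pants decomposition. By Lemma~\ref{lem:Independent}, two of them have the same leading exponent only when they are the same multicurve. They then have the same coefficient and do not cancel.

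It remains to consider a term involving $x_1$ and a term involving $x_2$, say. Suppose that they have the same leading exponent. Let $\bar x_i$ be the class of $\lead x_i$ modulo the span of the leading exponents of the boundary curves; it is non-zero. Then $\bar x_2$ is a positive multiple of $\bar x_1$. Also, $2\lead x_2$ commutes with $\lead x_1$, and hence so does $\lead x_2$. Equation (\ref{eq:QuantumOsc}) or (\ref{eq:PoissonOsc}) now shows that $2\lead x_1+\lead x_2=\lead r$. It follows that $2\bar x_1+\bar x_2$ is equal to $\bar x_1$ or to $0$, a contradiction.
\end{proof}

\begin{prop}
\label{prop:Homeo}
The image of the embedding is contained in the quantum torus of a sublattice of $M$ of rank $N$. If $M$ itself has rank $N$, then $F$ is a homeomorphism.
\end{prop}

\begin{proof}
Consider $\ML$ as a subset of $\R^\Gamma$, and choose a rational fan in $V$ such that $F$ is linear on each cone. On a maximal cone, $F$ has rank at most $N=\dim\ML$. Take a generic $w$ in this cone. Since $i(F(w),\alpha)>0$, the degrees of the curves dual to $\alpha$ are unbounded. Lemma~\ref{lem:Independent}(3) thus provides $N$ curves with independent leading exponents. Their degrees are functions of $F$, so the rank is exactly $N$. In particular, $F$ is open on the interior of each maximal cone.

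The key remark is the following. For every $\lambda\in\ML$, the function $w\mapsto i(\lambda,F(w))$ is non-negative, and it is convex as a limit of convex functions. Its zero set is therefore convex. Hence
\begin{equation}
\label{eq:Convex}
F^{-1}(\R_{\geq0}\lambda)\text{ is convex whenever $\lambda$ is uniquely ergodic.}
\end{equation}

Consider two maximal cones that meet along a wall, contained in a hyperplane $H$. Let $U_+$ and $U_-$ be the kernels of $F$ on these cones. They have the same dimension and the same intersection with $H$, so they are equal if one of them lies in $H$. Otherwise $F$ has rank $N$ on the wall, and $F(w)$ is uniquely ergodic for a dense set of points $w$ of the wall. Near such a point, $F^{-1}(\R_{\geq0}F(w))$ is the union of one half of $U_++\R w$ and one half of $U_-+\R w$. By (\ref{eq:Convex}), $U_++\R w=U_-+\R w$. Applying this to two points with linearly independent images, we again get $U_+=U_-$.

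Thus $F$ is invariant under a rational subspace $U$ of codimension $N$. Every curve has degree $0$ for every $w\in U$, so that its exponents are annihilated by $U$. This proves the first statement.

Suppose now that $M$ has rank $N$. Then $F$ is injective on each cone, and it induces a map $\bar F$ between the spheres of rays of $V$ and of $\ML$. If $\lambda$ is uniquely ergodic, the convex set (\ref{eq:Convex}) is a finite union of rays, and so lies in a line. Consequently $F$ does not fold along any wall, and all the maximal cones are mapped with the same orientation. It follows that $\bar F$ is open, and that the points outside the image of the walls all have the same number of preimages. This number is $1$ or $2$.

If it is $2$, then $\bar F(-w)=\bar F(w)$ on a dense set and therefore everywhere, so that $\bar F$ factors through $\R\mathrm P^{N-1}$. An open map that is injective over a dense set is injective. We would thus obtain a homeomorphism from $\R\mathrm P^{N-1}$ to a sphere, which is absurd. So the number is $1$ and, for the same reason, $\bar F$ is a homeomorphism. Since $F$ is homogeneous, it is a homeomorphism too.
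\end{proof}

\section{Reduction to the classical case}

\begin{prop}
\label{prop:Specialize}
Suppose that $\omega$ is not a root of unity of even order, and that $\SSS(S)$ embeds in a quantum torus with parameter $\omega$. Then some algebraic torus dominates $\RR$.
\end{prop}

\begin{proof}
This is clear for $\omega=1$. Otherwise we are in Case~(Q), and we may assume that $M$ has rank $N$ by Proposition~\ref{prop:Homeo}. Fix a generic $w$, and curves $\beta_1$, \dots, $\beta_N$ as in Lemma~\ref{lem:Independent}(3). It is enough to find a homomorphism $\mathcal S^1(S)\to\C[M]$ under which the $\beta_i$ have independent leading exponents. Indeed, its image then has transcendence degree $N=\dim\RR$, and so it is injective.

First suppose that $\omega$ has odd order $p>1$. By \cite{BW2}, there is a homomorphism from $\mathcal S^1(S)$ to the center of $\SSS(S)$ that sends each curve $\gamma$ to $T_p(\gamma)$, where $T_p$ is the monic Chebyshev polynomial. Let $z\in\T$ be in its image. Write $z=z_0+z_1$, where $z_0$ collects the terms with exponent in $pM$. Since $z_0$ is central, $z_1$ commutes with all the $\beta_i$. If $z_1\neq0$, then $\lead z_1$ commutes with all the $\lead\beta_i$. Their Gram determinant is prime to $p$ and $M$ has rank $N$, so $\lead z_1\in pM$, which is absurd. Hence $z$ lies in the commutative Laurent polynomial ring generated by the $Z_i^{\pm p}$. Dividing all exponents by $p$ gives the required homomorphism.

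Note two features of this homomorphism. It preserves each $\lead\beta_i$. It also sends each curve to a Laurent polynomial supported in the original Newton polytope of that curve, because this polytope contains $0$.

Now suppose that $\omega$ has infinite order. Choose finitely many curves, including the $\beta_i$, that generate the skein algebra over $\Z[A^{\pm1}]$. Let $\mathcal O\subset\C$ be a finitely generated ring that contains $\omega^{\pm1}$, $(\omega-1)^{-1}$, the coefficients of these curves in $\T$, and the inverses of their leading coefficients. For any integer $K$, the equation $u+v=1$ has only finitely many solutions in units of $\mathcal O[1/K!]$ \cite{Lang}. So there is an odd prime $p$ such that $1-\omega^p$ lies in a maximal ideal of this ring. The residue field $\mathbb F$ is finite of characteristic greater than $K$, and $\omega$ has order $p$ in it.

The identities that define the Chebyshev homomorphism hold over $\Z[e^{2\pi\mathrm i/p}]$, because the skein algebra is a free module. So the previous argument applies over $\mathbb F$. It gives a homomorphism from the commutative ring $\mathcal S^1_\Z(S)$ to $\mathbb F[M]$ with the two features above. Homomorphisms with these two features, imposed on our generators, are the points of a scheme of finite type over $\Z$ that does not depend on $K$. This scheme has points in arbitrarily large characteristics. It therefore has a complex point.
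\end{proof}

\begin{prop}
\label{prop:Poisson}
If an algebraic torus dominates $\RR$, then there is an embedding as in Case~{\upshape(C)} for which $M$ has rank $N$ and the pairing is non-degenerate.
\end{prop}

\begin{proof}
Let $\phi\colon\Spec\C[M]\to\RR$ be dominant. Away from a subset of codimension $2$, it lifts to a resolution of $\RR$. So $\phi^*\Omega$ is regular, and
$$
\phi^*\Omega=\sum_{i<j}f_{ij}\,d\log Z_i\wedge d\log Z_j
$$
for Laurent polynomials $f_{ij}$.

For generic $w$, consider the algebraically closed field of Hahn series with exponents in $M\otimes\Q$, ordered by $w$. For any non-zero series $f$, the coefficients of $d\log f$ have degree at most $0$ and rational constant terms. By (\ref{eq:Wolpert}), the same is true of the $f_{ij}$. As this holds for all generic $w$, the $f_{ij}$ are rational constants.

The kernel of $\phi^*\Omega$ is thus tangent to a subtorus of codimension $N$. At a general point, it is also the tangent space to the fiber of $\phi$. So $\phi$ factors through the quotient torus. On this quotient $\phi^*\Omega$ is symplectic, and the induced map is Poisson.
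\end{proof}

\section{Curve systems and common factors}

Until the end of \S\ref{sect:Proof}, we assume that $g\geq3$ and that we are given an embedding as in Proposition~\ref{prop:Poisson}. Our goal is a contradiction. Write $T=\Spec\C[M]$.

\subsection{The direction of a curve}
By Proposition~\ref{prop:Homeo}, $F$ is a homeomorphism. By Theorem~\ref{thm:Strict} and continuity, every non-zero linear combination of multicurves $K$ satisfies
\begin{equation}
\label{eq:Max}
\deg_w\sum c_KK=\max_{c_K\neq0}i(F(w),K)\qquad\text{for all }w\in V.
\end{equation}
For a curve $\alpha$, let $e_\alpha=F^{-1}(\alpha)$ and $C_\alpha=\{w\in V;\ \deg_w\alpha=0\}$. The set $C_\alpha$ is a convex cone. By \S\ref{sect:Laminations}, it has dimension $N-1$ and contains $e_\alpha$ in its relative interior.

\begin{lem}
\label{lem:Curve}
There is a monomial $L_\alpha$, with a non-zero complex coefficient and with exponent $\ell_\alpha\neq0$, such that:
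\begin{enumerate}
\item $C_\alpha$ spans the hyperplane $\{w(\ell_\alpha)=0\}$, and $\ini_w\alpha=L_\alpha+L_\alpha^{-1}$ for every $w$ in the relative interior of $C_\alpha$;
\item there is a rational number $\kappa_\alpha>0$ such that $\langle\ell_\alpha,m\rangle=\kappa_\alpha e_\alpha(m)$ for all $m\in M$;
\item for $w\in C_\alpha$ and $t>0$, the lamination $F(w+te_\alpha)$ is obtained from $F(w)$ by increasing the weight of $\alpha$, and every increase is obtained for some $t$.
\end{enumerate}
\end{lem}

\begin{proof}
For $w$ in the relative interior of $C_\alpha$, the form $\ini_w\alpha$ consists of the terms whose exponents are annihilated by $C_\alpha$. It is therefore a Laurent polynomial $\xi(z)$ in a single monomial $z=Z^\ell$. It is not constant, since $\deg\alpha>0$ outside $C_\alpha$.

If $f$ Poisson commutes with $\alpha$, then $\{\xi(z),\ini_wf\}=0$. So the exponents of $\ini_wf$ are orthogonal to $\ell$. Apply this to $w=e_\alpha$, to the curves of a pants decomposition containing $\alpha$, and to the $y_\beta^\#$ with $\beta\neq\alpha$. These elements have degree $0$ at $e_\alpha$. By Lemma~\ref{lem:Independent}(2), applied at a generic point near $e_\alpha$, the exponents of their initial forms span a hyperplane. Hence $\langle\ell,\cdot\rangle$ is proportional to $e_\alpha$. The vector $e_\alpha$ is rational, since the degree of a dual curve is a positive integer.

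Now take initial forms at $e_\alpha$ in (\ref{eq:PoissonOsc}), applied to $y_\alpha^\#$. This shows that $\xi^2-4$ is a constant multiple of $(z\xi')^2$. Differentiating, we see that $\xi$ is an eigenvector of $(z\,d/dz)^2$, and it follows that $\xi=L_\alpha+L_\alpha^{-1}$. Inverting $L_\alpha$ if necessary, we obtain (1) and (2).

Let $\beta$ be a curve that does not cross $\alpha$. On the relative interior of $C_\alpha$, we saw that $e_\alpha$ annihilates the exponents of $\ini_w\beta$. So $\deg_{w+te_\alpha}\beta$ is independent of $t\geq0$, for every $w\in C_\alpha$. Only the weight of $\alpha$ can therefore vary with $t$. It is a monotone function of $t$ because $F$ is injective, and it tends to infinity because $F(w+te_\alpha)/t$ tends to $\alpha$.
\end{proof}

\subsection{Degenerating along a curve system}
Let $\nu$ be a curve system and let $e_\nu=\sum_{\alpha\in\nu}e_\alpha$. This point lies in the relative interior of $C_\alpha$ for each $\alpha\in\nu$. The $\ell_\alpha$ with $\alpha\in\nu$ are linearly independent by Lemma~\ref{lem:Independent}, and hence so are the $e_\alpha$. Define
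\begin{align*}
M_\nu&=\{m\in M;\ e_\alpha(m)=0\text{ for all }\alpha\in\nu\},\\
W_\nu&=\{w\in V;\ w(\ell_\alpha)=0\text{ for all }\alpha\in\nu\}\big/\textstyle\sum_{\alpha\in\nu}\R e_\alpha.
\end{align*}
The space $W_\nu$ has dimension $N-2|\nu|$.

Let $\BB_\nu\subset\C[\RR]$ be the span of the multicurves that do not cross $\nu$. It is a finitely generated Poisson subalgebra. By (\ref{eq:Max}), its non-zero elements have degree $0$ at each $e_\alpha$ with $\alpha\in\nu$. So $\ini_{e_\nu}$ defines an injective Poisson homomorphism $\BB_\nu\to\C[M_\nu]$.

\begin{lem}
\label{lem:System}
\begin{enumerate}
\item For $w\in W_\nu$, the function $f\mapsto\deg_w\ini_{e_\nu}f$ is non-negative on $\BB_\nu-\{0\}$, and it determines $w$.
\item Every non-zero rational $w\in W_\nu$ is a positive combination of the $e_\alpha$ with $\alpha\in\nu'$, where $\nu'$ is non-empty and $\nu\sqcup\nu'$ is a curve system. Distinct curves outside $\nu$ that do not cross $\nu$ define distinct rays of $W_\nu$.
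\end{enumerate}
\end{lem}

\begin{proof}
Lift $w$ to $V$. For $t$ large, $\lambda=F(w+te_\nu)$ does not cross $\nu$, and only its weights on $\nu$ depend on $t$. By (\ref{eq:Max}), the function in (1) is given by intersection numbers with $\lambda$. So it is non-negative, and it determines $\lambda$ up to its weights on $\nu$. By Lemma~\ref{lem:Curve}(3), these weights can be adjusted by adding multiples of the $e_\alpha$. As $F$ is injective, this proves (1).

If $w+te_\nu$ is rational, then $\lambda$ is a weighted curve system. By repeated use of Lemma~\ref{lem:Curve}(3), a weighted curve system is the image under $F$ of a positive combination of the vectors $e_\alpha$ of its components. This gives (2).
\end{proof}

\subsection{A missing divisor}

\begin{prop}
\label{prop:CommonFactor}
Suppose that $\nu$ is not a pants decomposition. Then there exist a non-zero rational vector $v=\sum_{\alpha\in\nu'}t_\alpha e_\alpha\in W_\nu$ as in Lemma~{\upshape\ref{lem:System}(2)}, and an irreducible $\pi\in\C[M_\nu]$, with the following properties.
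\begin{enumerate}
\item The exponents of $\pi$ lie in the span of $\sum_{\alpha\in\nu'}t_\alpha\ell_\alpha/\kappa_\alpha$ and of the $\ell_\alpha$ with $\alpha\in\nu$. Their differences do not all lie in the span of the $\ell_\alpha$ with $\alpha\in\nu$.
\item If $f\in\BB_\nu$ and $\deg_v\ini_{e_\nu}f>0$, then $\pi$ divides $\ini_v\ini_{e_\nu}f$.
\end{enumerate}
\end{prop}

\begin{proof}
Split $M_\nu=M^0\oplus M'$, where $M^0$ consists of the exponents in the span of the $\ell_\alpha$ with $\alpha\in\nu$. Let $\Bbbk=\C(M^0)$ and $\mathbb L=\Bbbk(M')$. The bracket of $\Bbbk[M']$ is $\Bbbk$--linear and non-degenerate, and $W_\nu=\Hom(M',\R)$. Let $2h$ be the rank of $M'$, and let $\Omega'$ be the corresponding invariant symplectic form over $\Bbbk$.

Let $\BB\subset\Bbbk[M']$ be obtained from $\ini_{e_\nu}\BB_\nu$ by inverting all non-zero polynomials in the $L_\alpha+L_\alpha^{-1}$ with $\alpha\in\nu$. It is finitely generated over a field of which $\Bbbk$ is a finite extension. By Lemma~\ref{lem:Independent}(2), $\BB_\nu$ has transcendence degree at least $N-|\nu|$. So $\mathbb L$ is a finite extension of $\Frac\BB$.

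\smallskip
\noindent\emph{Step 1: some monomial is not integral over $\BB$.}
Let $w\in W_\nu$ be generic for $M'$. We claim that $\deg_w$ is the only extension to $\mathbb L$ of its restriction to $\Frac\BB$.

Let $\deg'$ be another extension; it is trivial on $\Bbbk$. Choose $f_1$, \dots, $f_{2h}\in\BB$ with independent leading exponents. Then $\{\log f_i,\log f_j\}-\langle\lead f_i,\lead f_j\rangle$ is an element of $\Frac\BB$ of negative degree. Embed $(\mathbb L,\deg')$ in the field of Hahn series in the $f_i$ over $\bar\Bbbk$. This assigns to each $f\in\mathbb L^*$ a leading exponent $\lead'f\in M'\otimes\Q$. Differentiating term by term, we see that $\{\log f,\log f'\}$ has constant term $\langle\lead'f,\lead'f'\rangle$.

In particular, $m\mapsto\lead'Z^m$ preserves the non-degenerate pairing, and so it is injective. Hence $\deg'=\deg_{w'}$ for some $w'\in W_\nu$. Lemma~\ref{lem:System}(1) gives $w'=w$, as claimed.

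Choose $m\in M'$ with $w(m)<0$. By the claim, the norm $f\in\Frac\BB$ of $Z^m$ has negative degree. If $Z^m$ were integral over $\BB$, then $f$ would be too, and some non-zero $f'\in\BB$ would satisfy $f'f^j\in\BB$ for all $j\geq0$. This contradicts the non-negativity of $\deg_w$ on $\BB$.

\smallskip
\noindent\emph{Step 2: the symplectic form along a missing divisor.}
Let $Y'$ be the normalization of $\Spec\BB$, and let $Y\to Y'$ be its normalization in $\mathbb L$. By Step 1, some monomial has a pole along a prime divisor $D\subset Y$. Let $D'\subset Y'$ be the image of $D$. The formula $v(m)=-\ord_DZ^m$ defines a non-zero rational vector $v\in W_\nu$.

Along any divisorial valuation, the invariant volume form $\Omega'^h$ has at most a simple pole, and it has a pole only if the valuation is monomial. If $\ord_D$ were monomial, it would be equal to $-\deg_v$. Then $\deg_v$ would vanish on $\BB-\{0\}$, contradicting Lemma~\ref{lem:System}(1). So $\Omega'^h$ has no pole along $D$ and, by the ramification formula, none along $D'$.

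The bracket is regular on $Y'$ \cite{Kal}. It is consequently non-degenerate at the generic point of $D'$. Hence $\Omega'$ is regular along $D$, and its restriction to $D$ has rank $2h-2$.

\smallskip
\noindent\emph{Step 3: the common factor.}
Let $z$ be a monomial whose exponent $\ell\in M'$ is primitive and such that $\langle\ell,\cdot\rangle$ is proportional to $v$. We can write
$$
\Omega'=t\,d\log z_1\wedge d\log z+\Omega'',
$$
where $t\neq0$, the monomial $z_1$ has non-zero order along $D$, and $\Omega''$ involves only monomials with exponent in $v^\perp\subset M'$. The residue of $\Omega'$ along $D$ vanishes, so $dz$ restricts to $0$ on $D$. Therefore $\pi(z)=0$ on $D$, for some irreducible polynomial $\pi$ over $\Bbbk$.

If $s$ is a local equation of $D$, we can expand $z=z_0+s^jz'$ with $z_0$ algebraic over $\Bbbk$ and $j\geq1$. Every term of $d\log z_1\wedge d\log z$ is then regular and divisible by $s$ or by $ds$. So $\Omega'$ and $\Omega''$ have the same restriction to $D$.

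The monomials with exponent in $v^\perp$ define a rational map from $D$ to the irreducible hypersurface $\{\pi(z)=0\}$ of $\Spec\Bbbk[v^\perp]$. This hypersurface has dimension $2h-2$, and the pull-back of $\Omega''$ has rank $2h-2$. So the map is dominant.

Finally, let $f\in\BB$ with $\deg_vf>0$, and let $m$ be an exponent of $\ini_vf$. Then $\ord_D(Z^{-m}f)\geq v(m)>0$. All the terms of $Z^{-m}f$ are regular along $D$, and those that do not vanish there add up to $Z^{-m}\ini_vf$. So $Z^{-m}\ini_vf$ vanishes on $D$, and is divisible by $\pi(z)$. Clearing denominators in $\pi$ gives (2). Property (1) follows from Lemmas~\ref{lem:Curve}(2) and \ref{lem:System}(2).
\end{proof}

\section{The factors of dual curves}

\subsection{A local Pell equation}

\begin{lem}
\label{lem:LocalPell}
Let $\mathbb K$ be a field of characteristic $0$, and let $\Delta\in s\mathbb K[[s]]$. Suppose that $P$, $Q\in\mathbb K[[s,\zeta]][s^{-1}]$ are such that $\Psi=P^2-(\zeta^2-\Delta)Q^2$ is a unit of $\mathbb K[[s,\zeta]]$. Suppose also that
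$$
s^eQ\equiv h_0\zeta^{n-1}\pmod{s,\ \zeta^n}
$$
with $e\geq1$, $n\geq1$ and $h_0\in\mathbb K^*$. Then $\Delta\neq0$, and its lowest term $f_0s^j$ satisfies $nj=2e$ and $\Psi(0,0)=4^{1-n}h_0^2f_0^n$.
\end{lem}

\begin{proof}
If $\Delta=0$, the factors $P\pm\zeta Q$ of $\Psi$ are of the form $s^{\mp e'}$ times a unit. Since $Q$ has a pole, $e'\neq0$. Their difference is then not divisible by $\zeta$, which is absurd.

So $\Delta\neq0$. Adjoin a square root $\delta$ of $\zeta^2-\Delta$, and set $\xi_\pm=\zeta\pm\delta$. This gives the normal ring $\mathbb K[[s,\xi_+,\xi_-]]/(\xi_+\xi_--\Delta)$, a singularity of type $A_{j-1}$. The divisor of $s$ is $D_++D_-$, where $D_\pm=\{s=\xi_\pm=0\}$. The divisor of $\xi_\pm$ is $jD_\pm$, and $D_+$ has order $j$ in the class group.

The conjugate elements $\eta_\pm=P\pm\delta Q$ have product $\Psi$. So the divisor of $\eta_+$ is $e'(D_+-D_-)$ for some integer $e'$. It is non-zero since $Q$ has a pole, and we may assume that $e'>0$ by changing the sign of $P$. As this divisor is principal, $2e'=n'j$ for an integer $n'$, and
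$$
\eta_\pm=\theta_\pm s^{-e'}\xi_\pm^{n'}
$$
for conjugate units $\theta_\pm$. These have the same constant term $\theta$, and $\Psi(0,0)=\theta^2f_0^{n'}$.

On $D_-$ we have $\delta=\zeta$ and $\xi_+=2\zeta$. So $s^{e'}Q=s^{e'}(\eta_+-\eta_-)/2\delta$ restricts there to $\theta_+(2\zeta)^{n'-1}$. Hence $e'=e$, $n'=n$ and $h_0=2^{n-1}\theta$.
\end{proof}

\subsection{Parabolic roots}
A \emph{parabolic root} of a curve $\alpha$ is an irreducible component $R$ of $\{L_\alpha^2=1\}\subset T$. It is a coset of a subtorus, on which $L_\alpha$ takes a constant value $\epsilon=\pm1$. The regular functions on $R$ are Laurent polynomials, and they have degrees and initial forms for every $w$ such that $w(\ell_\alpha)=0$. This applies to $w=e_\beta$ whenever $\beta$ does not cross $\alpha$.

Let $\PP$ be a pants decomposition containing $\alpha$, and let $y$ be a dual curve. We consider the boundary curves of $S_\alpha$ as functions on $R$, by restricting their initial forms at $e_\alpha$. Define a function $\Psi$ on $R$ as follows, exchanging the two sides of $\alpha$ if necessary.
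\begin{itemize}
\item[(A)] If $S_\alpha$ is a torus, $\Psi=d-2$.
\item[(B)] If $S_\alpha$ is a sphere, $\epsilon=1$, and $a$ and $b$ are the same curve, $\Psi=(a^2-4)(c-d)^2$.
\item[(C)] In all other cases, $\Psi=(a-\epsilon b)^2(c-\epsilon d)^2$.
\end{itemize}
Because $g\geq3$, the curves $c$ and $d$ are distinct in type (B). So, in each type, replacing every boundary curve $\beta$ by $L_\beta+L_\beta^{-1}$ gives a non-zero function. This is the initial form $\ini_{e_\PP}\Psi$. In particular, $\Psi$ is non-zero, and has degree $0$ at every $e_\beta$ with $\beta\in\PP$.

Define an integer $n$ by the condition that $\ini_{e_\alpha}y$ vanishes along $R$ to order $n-1$ in types (A) and (B), and to order $n-2$ in type (C). Let $h$ be the non-zero function on $R$ obtained by dividing $\ini_{e_\alpha}y$ by the corresponding power of $L_\alpha-L_\alpha^{-1}$ and restricting to $R$.

\begin{prop}
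\label{prop:Key}
There is a non-zero regular function $f_R$ on $R$, independent of $\PP$ and $y$, such that
\begin{equation}
\label{eq:Key}
\Psi=\mathrm{const}\cdot h^2f_R^{\,n}.
\end{equation}
The ratio $n/k$ depends only on $\alpha$ and $R$. The functions $h$ and $f_R$ have degree $0$ at every $e_\beta$ with $\beta\in\PP-\{\alpha\}$.
\end{prop}

\begin{proof}
Choose monomial coordinates on $T$ consisting of a coordinate $z$ such that $R=\{z=z_0\}$, a coordinate $s$ of negative degree at $e_\alpha$, and further coordinates of degree $0$ at $e_\alpha$. The further coordinates generate a Laurent polynomial ring $\mathcal O$. The trace $x=\alpha$ lies in $\mathcal O[[s,z-z_0]]$, and $x^2-4\equiv(L_\alpha-L_\alpha^{-1})^2$ modulo $s$. The Morse lemma with parameters gives a coordinate $\zeta\equiv L_\alpha-L_\alpha^{-1}$ such that
$$
x^2-4=\zeta^2-\Delta,\qquad\Delta\in s\,\mathcal O[[s]].
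$$
The series $-\Delta$ is the critical value of $x^2-4$ with respect to $z$. Its terms are polynomials in the restrictions to $R$ of the $z$--derivatives of the $e_\alpha$--homogeneous parts of $x$. So they have degree at most $0$ at every $e_\beta$ such that $\beta$ does not cross $\alpha$.

Apply Lemma~\ref{lem:LocalPell} over $\Frac\mathcal O$, to (\ref{eq:PellTorus}) in type (A), to (\ref{eq:PellHandle}) in type (B), and to (\ref{eq:PellSphere}) in type (C). In each type, the right-hand side takes the value $\mathrm{const}\cdot\Psi\neq0$ at $s=\zeta=0$. The initial form at $e_\alpha$ of the second unknown is respectively
$$
\ini_{e_\alpha}y,\qquad(L_\alpha+2+L_\alpha^{-1})\ini_{e_\alpha}y,\qquad\pm(L_\alpha-L_\alpha^{-1})\ini_{e_\alpha}y.
$$
For the last one, compare the terms of highest degree in (\ref{eq:PellSphere}). In each type this initial form vanishes to order $n-1$ along $R$. Its pole in $s$ has order $e=k/|\deg_{e_\alpha}s|$.

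Let $f_R=f_0s^j$ be the lowest term of $\Delta$. The lemma gives (\ref{eq:Key}), as well as $n/k=2/(j\,|\deg_{e_\alpha}s|)$. Finally, $h$ and $f_R$ have degree at most $0$ at $e_\beta$ while $\Psi$ has degree $0$. So (\ref{eq:Key}) forces both degrees to be $0$.
\end{proof}

The same argument applies to the sum of the $e_\beta$ with $\beta\in\PP-\{\alpha\}$. We deduce that
$$
u_\alpha=\ini_{e_\PP}y
$$
is the sum of the terms of $y$ that have degree $k$ at $e_\alpha$ and degree $0$ at the other $e_\beta$, and that it vanishes along $R$ to the same order as $\ini_{e_\alpha}y$. Whether this order is positive does not depend on $\PP$ and $y$. Indeed, a non-separating curve only gives rise to types (A) and (C), where the condition is $n/k>1$, and a separating curve gives rise to a single type for each $R$. We say that $R$ is \emph{special} when the order is positive. A curve is \emph{special} if it has a special parabolic root.

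\subsection{Weights and their roots}
Fix $\PP$ and a dual curve for each of its curves. A pair of pants with distinct boundary curves $\alpha$, $\beta$, $\gamma$ has eight \emph{weights} $\pm\ell_\alpha\pm\ell_\beta\pm\ell_\gamma$. A pair of pants with boundary $\alpha$, $\alpha$, $\delta$ has four weights $\pm2\ell_\alpha\pm\ell_\delta$. For a weight $\chi$, let $L^\chi$ be the corresponding product of the $L_\alpha$. The \emph{roots} of $\chi$ are the irreducible components of $\{L^\chi=1\}\subset T$; they are also the roots of $-\chi$.

Because $g\geq3$, no two pairs of pants have the same boundary. So two weights are proportional only when they are equal or opposite.

We say that an irreducible hypersurface \emph{divides} a Laurent polynomial when the polynomial vanishes on it.

\begin{lem}
\label{lem:Factors}
Every irreducible hypersurface dividing $u_\alpha$ is either a parabolic root of $\alpha$, or a root of a weight involving $\ell_\alpha$. In the second case it has multiplicity $1$.

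In addition, let $\rho$ be a root of a pair of opposite weights. One of the two, say $\chi$, has the following property: for every $\alpha$ involved in $\chi$, the root $\rho$ divides $u_\alpha$ if and only if the coefficient $\chi_\alpha$ of $\ell_\alpha$ in $\chi$ is positive.
\end{lem}

\begin{proof}
Invert the $L_\alpha^2-1$ in $\C[M]$, and complete with respect to $\deg_{e_\PP}$. By Hensel's lemma, the resulting ring contains the elements $\Lambda_\alpha$ of \S\ref{sect:Pell}, with initial forms $L_\alpha$. It therefore contains $y_+$ and $y_-$. Since $y_+y_-$ and $y-y_+-y_-$ have degree at most $0$, one of $y_\pm$ has initial form $u_\alpha$. We may assume that it is $y_+$, by inverting $G_\alpha$ if necessary.

By (\ref{eq:Product}), the zeros of the initial form of $y_+y_-$ other than parabolic roots are exactly the roots of the weights involving $\ell_\alpha$, and they are simple. This proves the first statement. It also shows that $\ini G_\alpha$ has order $+1$ along such a root $\rho$ if $\rho$ divides $u_\alpha$, and order $-1$ otherwise.

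Write $\ini G_\alpha=Z^{m_\alpha}g_\alpha$, where $g_\alpha$ is a rational function of the monomials of $M_\PP$. We have $e_\alpha(m_\alpha)=2k_\alpha$, where $k_\alpha$ is the number $k$ attached to $\alpha$, and $e_\beta(m_\alpha)=0$ for the other $\beta\in\PP$. Let $\partial_\alpha=L_\alpha\,\partial/\partial L_\alpha$. By (\ref{eq:Wolpert}) and Lemma~\ref{lem:Curve}(2), for $\alpha\neq\beta$,
$$
0=\{\log\ini G_\alpha,\log\ini G_\beta\}=\langle m_\alpha,m_\beta\rangle+2k_\beta\kappa_\beta\,\partial_\beta\log g_\alpha-2k_\alpha\kappa_\alpha\,\partial_\alpha\log g_\beta.
$$
The vanishing of the polar part along $\rho$ gives $k_\beta\kappa_\beta\chi_\beta\ord_\rho g_\alpha=k_\alpha\kappa_\alpha\chi_\alpha\ord_\rho g_\beta$. So the sign of $\chi_\alpha\ord_\rho g_\alpha$ is the same for all $\alpha$ involved in $\chi$. It is positive for one of the two weights $\pm\chi$.
\end{proof}

In the situation of Lemma~\ref{lem:Factors}, we say that $\rho$ is \emph{$\chi$--positive}. A weight $\chi$ is \emph{active} if it has a $\chi$--positive root. Of two opposite weights, at least one is active.

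The weights with $\chi_\alpha>0$ come in pairs $\chi_\pm=\chi_\alpha\ell_\alpha\pm\mu$, which we call \emph{twins at $\alpha$}. If $S_\alpha$ is a torus, there is one pair, with $\mu=\ell_d$. If $S_\alpha$ is a sphere, $\mu$ runs over the non-zero vectors among $\ell_a\pm\ell_b$ and $\ell_c\pm\ell_d$. Since $g\geq3$, these vectors $\mu$ are pairwise non-proportional.

Let $R$ be a parabolic root of $\alpha$. Every root of $\chi_+$ or of $\chi_-$ meets $R$ transversely, and the equations $L^{\chi_+}=1$ and $L^{\chi_-}=1$ define the same divisor on $R$. A component $E$ of this divisor lies in exactly one root of $\chi_+$, in exactly one root of $\chi_-$, and in no root of another pair of twins at $\alpha$. Let $\#_E\in\{0,1,2\}$ be the number of these two roots that divide $u_\alpha$. By Lemma~\ref{lem:Factors}, this is the order of $\ini_{e_\PP}h$ along $E$.

We have the factorizations
$$
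\ini d-2=L_d^{-1}(L_d-1)^2,\qquad\ini(a-\epsilon b)=(L_a-\epsilon L_b)(1-\epsilon L_a^{-1}L_b^{-1}),
$$
and $\ini a^2-4=(L_a-L_a^{-1})^2$. They show that, in all three types, the zeros of $\ini_{e_\PP}\Psi$ are exactly these divisors $E$, and that each has order $2$. Taking initial forms in (\ref{eq:Key}), we obtain
\begin{equation}
\label{eq:Count}
2=2\,\#_E+n\ord_E\ini_{e_\PP}f_R.
\end{equation}
In particular, $\#_E\leq1$. Also, if $n\geq3$, then $\ini_{e_\PP}f_R$ has no zeros and is a monomial.

\subsection{Special curves}
We now show that this last conclusion holds for every special root.

\begin{prop}
\label{prop:Special}
Let $R$ be a special parabolic root of $\alpha$. For every pants decomposition $\PP$ containing $\alpha$, the function $\ini_{e_\PP}f_R$ is a monomial. Consequently $\#_E=1$ for all the divisors $E\subset R$ above.
\end{prop}

\begin{proof}
In type (C), we have $n\geq3$ and there is nothing to prove.

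\smallskip
\noindent\emph{Type {\upshape(B)}.}
Here $\alpha$ bounds a one-holed torus $S'$, and $n\geq2$. It suffices to exclude $n=2$. Suppose that $n=2$. Any curve $\gamma$ in the interior of $S'$ can play the role of $a$, so (\ref{eq:Key}) shows that $\gamma^2-4$ is a square in the function field $\C(R)$.

The restrictions to $R$ of the initial forms at $e_\alpha$ define a character of $\pi_1(S')$ over this field. Its boundary trace is $2$, so it is reducible. Hence there is a homomorphism $\theta\colon H_1(S';\Z)\to\C(R)^*$ such that each curve $\gamma$ of $S'$ restricts to $\theta(\gamma)+\theta(\gamma)^{-1}$. The functions $\theta(\gamma)^{\pm1}$ are integral over $\C[R]$, and are therefore monomials.

Let $\nu=\PP-\{a\}$. The $\theta(\gamma)$ have degree $0$ at each $e_\beta$ with $\beta\in\nu$, since their traces have degree at most $0$. So $w\mapsto\deg_w\theta$ defines a linear map from the plane $W_\nu$ to $\Hom(H_1(S';\Z),\R)$.

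Take $w=e_\gamma$, for a curve $\gamma$ in the interior of $S'$. Then $\deg_w\theta(\gamma)=0$. If $\gamma'$ is dual to $\gamma$, then $\deg_w\theta(\gamma')=\pm1$, because $R$ does not divide $u_\gamma$ by Lemma~\ref{lem:Factors}. So $\deg_{e_\gamma}\theta$ is, up to sign, the algebraic intersection number with $\gamma$. However, by Lemma~\ref{lem:System}(2), $-e_\gamma$ is a positive multiple in $W_\nu$ of $e_{\gamma''}$, for another curve $\gamma''$ of $S'$. The homology classes of $\gamma$ and $\gamma''$ are then proportional, a contradiction.

\smallskip
\noindent\emph{Type {\upshape(A)}.}
Here $\alpha$ is non-separating. Let $\delta$ be the boundary of $S_\alpha$. By (\ref{eq:Key}), $\ini_{e_\delta}f_R$ divides $(L_\delta-1)^2$. So the differences of its exponents are multiples of $\ell_\delta$, and it is equal to $\ini_{e_\PP}f_R$ for every $\PP$ containing $\alpha$ and $\delta$. Among the curves $\delta$ that bound a one-holed torus containing $\alpha$, call \emph{bad} those for which $\ini_{e_\delta}f_R$ is not a monomial. We have to show that there are none.

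A bad curve gives an edge of the Newton polytope of $f_R$ that is parallel to $\ell_\delta$ modulo $\ell_\alpha$. The direction of this edge determines the line spanned by $e_\delta$ in $W_{\{\alpha\}}$, and a line contains the rays of at most two curves. So there are only finitely many bad curves.

Suppose that $\delta$ is one of them. Every other bad curve crosses $\delta$, and so contains an essential arc outside the torus bounded by $\delta$. Such an arc lies in at most one of the infinitely many pairs of pants adjacent to $\delta$ on that side. We can therefore choose $\PP\supset\{\alpha,\delta\}$ so that $\delta$ is the only bad curve in the four-holed sphere $S_\delta$.

Let $\nu=\PP-\{\delta\}$, and lift the plane $W_\nu$ linearly to $V$. Consider the piecewise linear function $w\mapsto\deg_w\ini_{e_\nu}f_R$ on this plane. It can fail to be linear only along rational rays. By Lemma~\ref{lem:System}(2), these are the rays of the $e_\eta$, for $\eta$ a curve in the interior of $S_\delta$. The initial form along such a ray is $\ini_{e_{\nu\cup\{\eta\}}}f_R$.

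If $\eta\neq\delta$, this initial form is a monomial, either because $\nu\cup\{\eta\}$ is of type (C) for $\alpha$ or because $\eta$ is not bad. If $\eta=\delta$, it has two exponents that differ by a non-zero multiple of $\ell_\delta$, and $\ell_\delta$ does not vanish on $W_\nu$. So our function fails to be linear along exactly one ray. This is impossible, since the complement of a ray in a plane is connected.
\end{proof}

\section{Proof of the non-existence theorem}
\label{sect:Proof}

\begin{lem}
\label{lem:Positive}
A weight whose non-zero coefficients are all positive is not active.
\end{lem}

\begin{proof}
We first observe that, when $S_\alpha$ is a sphere, two twins $\chi_\pm=\ell_\alpha\pm\mu$ cannot both be active. Otherwise, a root of $\chi_+$ and a root of $\chi_-$ both divide $u_\alpha$. These two roots meet, since $\chi_+$ and $\chi_-$ are linearly independent, and $L_\alpha^2=1$ on their intersection. A component $E$ of this intersection lies in a parabolic root and has $\#_E=2$, contradicting (\ref{eq:Count}).

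Suppose that $\ell_\alpha+\ell_\beta+\ell_\gamma$ is active, for a pair of pants with distinct boundary curves. Then $S_\alpha$, $S_\beta$ and $S_\gamma$ are spheres. By the observation at $\beta$ and at $\gamma$, the weights $\ell_\beta-\ell_\alpha-\ell_\gamma$ and $\ell_\gamma-\ell_\alpha-\ell_\beta$ are not active. Their opposites $\ell_\alpha-\ell_\beta+\ell_\gamma$ and $\ell_\alpha+\ell_\beta-\ell_\gamma$ are therefore active. These are twins at $\alpha$, a contradiction.

Suppose that $2\ell_\alpha+\ell_\delta$ is active. By the observation at $\delta$, the weight $\ell_\delta-2\ell_\alpha$ is not active. So \emph{every} root of $2\ell_\alpha-\ell_\delta$ divides $u_\alpha$. Take a root of $2\ell_\alpha+\ell_\delta$ that divides $u_\alpha$, and intersect it with a parabolic root of $\alpha$. We again obtain a divisor $E$ with $\#_E=2$.
\end{proof}

\begin{lem}
\label{lem:Flip}
Let $\chi$ be a weight such that $\alpha$ is special whenever $\chi_\alpha<0$. Then $\chi$ is not active.
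\end{lem}

\begin{proof}
Suppose that $\chi$ is active, and that $\chi_\alpha<0$ for a special curve $\alpha$. Let $\chi_-=-\chi$. Its twin $\chi_+$ at $\alpha$ is obtained from $\chi$ by changing the sign of the coefficient of $\ell_\alpha$.

A $\chi$--positive root is a root of $\chi_-$ that does not divide $u_\alpha$. Let $E$ be a component of its intersection with a special parabolic root of $\alpha$. By Proposition~\ref{prop:Special}, $\#_E=1$. So the root of $\chi_+$ through $E$ divides $u_\alpha$, and $\chi_+$ is active. Repeating this, we can remove all the negative coefficients, which contradicts Lemma~\ref{lem:Positive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Classical}]
Suppose that a torus dominates $\RR$. By Proposition~\ref{prop:Poisson}, the results of the last two sections apply. Let $\nu$ be maximal among the curve systems consisting of special curves; it may be empty.

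If $\nu$ is a pants decomposition, Lemma~\ref{lem:Flip} shows that none of its weights is active. This is absurd, since one of any two opposite weights is active.

Otherwise, Proposition~\ref{prop:CommonFactor} provides $\nu'$, $v$ and $\pi$. Extend $\nu\cup\nu'$ to a pants decomposition $\PP$, and choose $\alpha\in\nu'$ and a dual curve $y$. Then $y\in\BB_\nu$. The form $\ini_v\ini_{e_\nu}y$ consists of the terms of $y$ that have degree $k$ at $e_\alpha$ and degree $0$ at the other $e_\beta$ with $\beta\in\nu\cup\nu'$. It has positive degree at $v$, so it is divisible by $\pi$. Now $u_\alpha$ is one of its homogeneous components for the gradings defined by the $e_\beta$ with $\beta\in\PP$, and $\pi$ has degree $0$ for all these gradings. So $\pi$ divides $u_\alpha$.

By Lemma~\ref{lem:Factors}, there are two possibilities for the hypersurface $\{\pi=0\}$. If it is a parabolic root of $\alpha$, then $\alpha$ is special, which contradicts the maximality of $\nu$. If it is a root of a weight $\chi$, choose the sign of $\chi$ so that $\chi_\alpha>0$. The root is then $\chi$--positive, so that $\chi$ is active. By Proposition~\ref{prop:CommonFactor}(1), the coefficients of $\chi$ are positive on $\nu'$ and zero outside $\nu\cup\nu'$. Its negative coefficients thus occur only at special curves, which contradicts Lemma~\ref{lem:Flip}.
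\end{proof}

Together with Proposition~\ref{prop:Specialize}, this proves the ``only if'' part of Theorem~\ref{thm:Main}. The ``if'' part is the theorem of Bonahon and Wong \cite{BW1} when $S$ has a puncture. When $S$ is closed of genus $2$, it follows from Theorem~\ref{thm:GenusTwo}, which we now prove.

\section{The case of genus two}

Let $S$ be closed of genus $2$. Choose disjoint non-separating curves $\beta_1$, $\beta_2$, $\beta_3$, and disjoint curves $\alpha_1$, $\alpha_2$, $\alpha_3$, such that $\alpha_i$ misses $\beta_i$ and meets the other two $\beta_j$ once each. The Dehn twists along these six curves generate the mapping class group.

In the quantum torus over $\C(A)$ with relation $UV=A^2VU$, consider
$$
L=V+V^{-1}(1-U^2),\qquad H_0=U^{-1},\qquad H_{n+1}=\frac{AH_nL-A^{-1}LH_n}{A^2-A^{-2}}.
$$
Let $\T$ be the tensor product of three copies of this quantum torus. We use the following known result: there is an algebra homomorphism $\phi\colon\SSS(S)\to\T$ over $\C(A)$ such that, for $\{i,j,k\}=\{1,2,3\}$,
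\begin{equation}
\label{eq:GenusTwo}
\begin{aligned}
\phi(\beta_i)&=\pm L^{(i)},\\
\phi(\alpha_i)&=c_0H_0^{(j)}H_0^{(k)}+c_1L^{(i)}H_1^{(j)}H_1^{(k)}+c_2H_2^{(j)}H_2^{(k)},
\end{aligned}
\end{equation}
where $c_0$, $c_1$, $c_2$ are powers of $A$ up to sign. Indeed, Cooke and Samuelson \cite{CS}, using L\^e's faithfulness theorem, identify the generic skein algebra with a specialization of the algebra of difference operators of \cite{AS}. In \cite[\S2]{ACD}, the six generating operators are expressed as in (\ref{eq:GenusTwo}). The above formulas for $L$ and $H_0$ describe the action of the operators of \cite{ACD} on the basis of Whittaker polynomials.

Call an element of $\T$ \emph{integral} if its coefficients lie in $\C[A^{\pm1}]$. In this section, the pairing on exponents is normalized by $Z^mZ^{m'}=A^{2\langle m,m'\rangle}Z^{m'}Z^m$.

\begin{lem}
\label{lem:Integral}
The image under $\phi$ of every curve is integral.
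\end{lem}

\begin{proof}
Suppose that $f$ and $f'$ are integral, and that every exponent of $f$ has odd pairing with every exponent of $f'$. Then
$$
\frac{Aff'-A^{-1}f'f}{A^2-A^{-2}}
$$
is integral, because $A^{2j+1}-A^{-1}$ is divisible by $A^2-A^{-2}$ when $j$ is odd. Each of its exponents is the sum of an exponent of $f$ and an exponent of $f'$.

By induction, $H_n$ is therefore integral, and its exponents are congruent to that of $UV^n$ modulo $2$. Say that a mapping class $\psi$ is \emph{good} if, for any $\gamma$ and $\gamma'$ among our six curves, $\phi(\psi\gamma)$ is integral and its exponents pair with those of $\phi(\psi\gamma')$ to $i(\gamma,\gamma')$ modulo $2$. The identity is good, by (\ref{eq:GenusTwo}).

If two curves meet once, the images of one of them under the Dehn twist along the other and under its inverse are given by the above quotient, with the two curves in either order. It follows that, if $\psi$ is good and $\tau$ is the Dehn twist along one of the six curves, then $\psi\tau^{\pm1}$ is good. Indeed, integrality is preserved, and the exponents modulo $2$ change by a transvection, which preserves their pairings. So all mapping classes are good, and every non-separating curve has integral image.

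A separating curve bounds a one-holed torus. By (\ref{eq:CubicTorus}), it is a polynomial over $\Z[A^{\pm1}]$ in non-separating curves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GenusTwo}]
By Lemma~\ref{lem:Integral}, $\phi$ can be specialized at every $A\in\C^*$. By induction, $H_n$ is equal to $A^nV^{-n}U^{-1}$ plus terms of higher order in $U$. Choose a generic degree for which the $U_i$ have very negative degree and the $V_i$ have small degree. For every value of $A$, the leading monomial of $\phi(\beta_i)$ is then $V_i^{\pm1}$, and that of $\phi(\alpha_i)$ is $U_j^{-1}U_k^{-1}$ times a monomial in the $V$'s. These six exponents are linearly independent, so the image of $\phi$ has Gelfand-Kirillov dimension at least $6$.

The algebra $\SSS(S)$ is a domain of Gelfand-Kirillov dimension $6$ \cite{PS2, BKL}, and a proper quotient of such a domain has dimension at most $5$. Hence $\phi$ is injective.
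\end{proof}

\begin{thebibliography}{99}

\bibitem{ACD} S. Arthamonov, L. Chekhov, P. Di Francesco, R. Kedem, G. Schrader, A. Shapiro, M. Shapiro, \emph{Cluster structure on genus 2 spherical DAHA: seven-colored flower}, arXiv:2402.16074.

\bibitem{AS} S. Arthamonov, S. Shakirov, \emph{Genus two generalization of $A_1$ spherical DAHA}, Selecta Math. 25 (2019).

\bibitem{Barr} J. W. Barrett, \emph{Skein spaces and spin structures}, Math. Proc. Cambridge Philos. Soc. 126 (1999).

\bibitem{BS} G. Bellamy, T. Schedler, \emph{Symplectic resolutions of character varieties}, Geom. Topol. 27 (2023); arXiv:1909.12545.

\bibitem{BK} A. Belov-Kanel, M. Kontsevich, \emph{The Jacobian conjecture is stably equivalent to the Dixmier conjecture}, Mosc. Math. J. 7 (2007).

\bibitem{BKL} W. Bloomquist, H. Karuo, T. L\^e, \emph{Degenerations of skein algebras and quantum traces}, arXiv:2308.16702.

\bibitem{BW1} F. Bonahon, H. Wong, \emph{Quantum traces for representations of surface groups in $\SL(\C)$}, Geom. Topol. 15 (2011); arXiv:1003.5250.

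\bibitem{BW2} F. Bonahon, H. Wong, \emph{Representations of the Kauffman bracket skein algebra I: invariants and miraculous cancellations}, Invent. Math. 204 (2016).

\bibitem{Bul1} D. Bullock, \emph{Rings of $\SL(\C)$--characters and the Kauffman bracket skein module}, Comment. Math. Helv. 72 (1997).

\bibitem{Bul2} D. Bullock, \emph{A finite set of generators for the Kauffman bracket skein algebra}, Math. Z. 231 (1999).

\bibitem{BP} D. Bullock, J. H. Przytycki, \emph{Multiplicative structure of Kauffman bracket skein module quantizations}, Proc. Amer. Math. Soc. 128 (2000).

\bibitem{CV} S. Cecotti, C. Vafa, \emph{Classification of complete $N=2$ supersymmetric theories in 4 dimensions}, arXiv:1103.5832.

\bibitem{CM} L. Charles, J. March\'e, \emph{Multicurves and regular functions on the representation variety of a surface in $\mathrm{SU}(2)$}, Comment. Math. Helv. 87 (2012).

\bibitem{ChS} L. Chekhov, M. Shapiro, \emph{Symplectic groupoid and cluster algebras}, preprint, 2023.

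\bibitem{CS} J. Cooke, P. Samuelson, \emph{On the genus two skein algebra}, J. London Math. Soc. 104 (2021); arXiv:2008.12695.

\bibitem{DS} R. Detcherry, R. Santharoubane, \emph{An embedding of skein algebras of surfaces into localized quantum tori from Dehn-Thurston coordinates}, Geom. Topol. 29 (2025), 313--348.

\bibitem{FLP} A. Fathi, F. Laudenbach, V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem{FG} C. Frohman, R. Gelca, \emph{Skein modules and the noncommutative torus}, Trans. Amer. Math. Soc. 352 (2000).

\bibitem{Gol1} W. M. Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. 85 (1986), 263--302.

\bibitem{Gol2} W. M. Goldman, \emph{Trace coordinates on Fricke spaces of some simple hyperbolic surfaces}, Handbook of Teichm\"uller theory II, Eur. Math. Soc., 2009, 611--684.

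\bibitem{GHK} M. Gross, P. Hacking, S. Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. 2 (2015).

\bibitem{Kal} D. Kaledin, \emph{Normalization of a Poisson algebra is Poisson}, Proc. Steklov Inst. Math. 264 (2009).

\bibitem{Lang} S. Lang, \emph{Integral points on curves}, Publ. Math. Inst. Hautes \'Etudes Sci. 6 (1960).

\bibitem{LY} T. T. Q. L\^e, T. Yu, \emph{Quantum traces for $\mathrm{SL}_n$--skein algebras}, preprint, 2023.

\bibitem{Luo} F. Luo, \emph{Simple loops on surfaces and their intersection numbers}, J. Differential Geom. 85 (2010); arXiv:math/9801018.

\bibitem{MS1} J. March\'e, C.-L. Simon, \emph{Automorphisms of character varieties}, Ann. H. Lebesgue 4 (2021).

\bibitem{MS2} J. March\'e, C.-L. Simon, \emph{Valuations on the character variety: Newton polytopes and residual Poisson bracket}, arXiv:2104.04340.

\bibitem{Okai} T. Okai, \emph{Effects of a change of pants decompositions on their Fenchel-Nielsen coordinates}, Kobe J. Math. 10 (1993).

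\bibitem{PS1} J. H. Przytycki, A. S. Sikora, \emph{On skein algebras and $\SL(\C)$--character varieties}, Topology 39 (2000), 115--148.

\bibitem{PS2} J. H. Przytycki, A. S. Sikora, \emph{Skein algebras of surfaces}, Trans. Amer. Math. Soc. 371 (2019).

\bibitem{Tsu} Y. Tsuchimoto, \emph{Endomorphisms of Weyl algebra and $p$--curvatures}, Osaka J. Math. 42 (2005).

\bibitem{Wol} S. Wolpert, \emph{On the Weil-Petersson geometry of the moduli space of curves}, Amer. J. Math. 107 (1985).

\end{thebibliography}

\end{document}
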